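# A Short Converse for Carbon Copying Onto Dirty Paper

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common message is to be sent to two receivers, each of which suffers its own Gaussian interference, known in advance to the transmitter alone. Khisti, Erez, Lapidoth and Wornell obtained two upper bounds on the capacity of this channel by two separate arguments. We derive both, for all parameter values, from one short entropy calculation in which the receivers are told the average of the interferences. The resulting bound equals the known achievable rate, so it also determines the capacity. The calculation extends to any number of receivers with equicorrelated interferences of equal power.

## I. Introduction

Gel'fand and Pinsker [1] found the capacity of a memoryless channel whose state sequence is known in advance to the encoder. For additive Gaussian state and noise, Costa [2] showed that the state costs nothing, even though the decoder never sees it.

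This is no longer so when one message must reach two receivers with independent interferences. Steinberg and Shamai [3] conjectured that serving the receivers in turn becomes optimal as the interference power tends to infinity. Khisti, Erez, Lapidoth and Wornell proved this with a pair of upper bounds [4, Thm. 3], which we take as the main theorem of their paper. They also gave a lower bound [4, Thm. 4] within about 0.77 bit of the upper ones. Their converse consists of two derivations and five lemmas. One derivation uses a rate-distortion estimate. The other passes to a channel with a single interference, using common randomness that must then be removed.

The closest later work is the following. Piantanida and Shamai [5] sharpened the upper bound when the interferences are multiples of a single sequence. Rini and Shamai [6], [7] found the capacity to within a constant gap for independent and for equicorrelated interferences. Their two-receiver converse is short, but it loses additive constants and does not imply [4, Thm. 3].

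The present proof rests on one observation. Once the average of two independent interferences is revealed, the parts that remain are negatives of each other. Correlating the input with them then adds as much power at one receiver as it removes at the other. The cross term $2\sqrt{PQ}$ in the bounds of [4] disappears, and a single calculation gives a bound below both of them. That bound is the achievable rate of [4], whose exact optimality we have not found in the literature.

Section II fixes the model. Section III states the results and gives the coding argument, and Section IV concludes. Appendix A contains the whole proof of [4, Thm. 3] and depends on no other proof in this paper. Appendices B and C serve only the lower bound and the extension to more receivers.

## II. Multicast Channel Model

Signals are vectors in $\mathbb R^n$, and logarithms have base 2. A vector is *white of power $q$* if its law is $\mathcal N(0,qI_n)$, where $q=0$ is allowed. Fix $P>0$ and $Q\ge0$.

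**Definition 1.** The two-user Gaussian multicast channel is
$$Y_k=X+S_k+Z_k,\qquad k=1,2.$$
The interferences $S_k$ are white of power $Q$, the noises $Z_k$ are white of power $1$, and all four are independent.

**Definition 2.** A code of rate $R$ has a message $W$, uniform on at least $2^{nR}$ values and independent of the interferences and noises. Its encoder $X=f(W,S_1,S_2)$ satisfies $\mathbb E\|X\|^2\le nP$, and its decoders are $\hat W_k=g_k(Y_k)$. The rate is *achievable* if there are codes with $\Pr\{\hat W_k\ne W\}\to0$ for each $k$ as $n\to\infty$. The capacity $C$ is the supremum of such rates.

By the union bound, this is equivalent to the joint error criterion of [4].

Besides Fano's inequality and the elementary rules for entropy, the converse uses only the maximum-entropy bound [8]: for a random vector $T\in\mathbb R^n$,
$$h(T)\le \frac n2\log\Big(2\pi e\,\frac{\mathbb E\|T\|^2}{n}\Big).\tag{1}$$

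## III. Gaussian Case

### A. The Case of $K=2$ Receivers

Put $d=Q/2$, and let $t$ be the point of $[1,P+1]$ nearest to $d$. Define
$$R_*=\frac12\log\frac{P+1+d}{t+d}+\frac14\log t.\tag{2}$$
Explicitly,
$$R_*=\begin{cases}
\dfrac12\log\dfrac{P+1+Q/2}{1+Q/2}, & Q\le2,\\[2mm]
\dfrac12\log\dfrac{P+1+Q/2}{\sqrt{2Q}}, & 2<Q\le 2P+2,\\[2mm]
\dfrac14\log(1+P), & Q>2P+2.
\end{cases}\tag{3}$$
This is the rate called $R_-$ in [4].

To state the upper bounds of [4], let $M=P+Q+1+2\sqrt{PQ}$. Let $\phi=(1+Q/4)^2$ for $Q<4$ and $\phi=Q$ for $Q\ge4$. Then
$$R_+^{\rm I}=\frac14\log\frac{(1+P)M}{\phi},$$
$$R_+^{\rm II}=\begin{cases}
\dfrac12\log\dfrac{M}{1+Q/2}, & Q\le2,\\[2mm]
\dfrac12\log\dfrac{M}{\sqrt{2Q}}-\Big[\dfrac14\log\dfrac{Q}{2P+2}\Big]^+, & Q>2,
\end{cases}$$
where $[x]^+=\max\{x,0\}$.

**Theorem 1.** *For all $P$ and $Q$,*
$$C\le R_*\le\min\{R_+^{\rm I},R_+^{\rm II}\}.$$

The proof is in Appendix A.

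The matching lower bound is [4, Thm. 4]. We prove it as well, so that the capacity formula does not depend on [4]. It needs Costa's single-user theorem in a form where the input is exactly Gaussian, which is proved in Appendix B.

**Lemma 1.** *Let $P_0,N_0>0$, $Q_0\ge0$ and $0\le R<\frac12\log(1+P_0/N_0)$. There is a sequence of rate-$R$ encoders $f(w,s,\Theta)$ and decoders $g(y,\Theta)$, sharing a random variable $\Theta$, with the following properties.*

*(i) For every fixed $(w,s)$, the vector $f(w,s,\Theta)$ is white of power $P_0$.*

*(ii) Suppose $W,S,Z,\Theta$ are independent, with $S$ and $Z$ white of powers $Q_0$ and $N_0$. Then $g$ recovers $W$ from $f(W,S,\Theta)+S+Z$ with probability tending to one.*

**Theorem 2.** *For all $P$ and $Q$, $C\ge R_*$.*

*Proof.* Write $S_1=A+D$ and $S_2=A-D$. Then $A$ and $D$ are independent and white of power $d$. Fix $P_A,P_D>0$ with $P_A+P_D<P$. We may take $n$ even, since one channel use can be left idle.

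**Codebook generation.** Split the message into independent parts $W_A$ and $W_D$. Take three codes from Lemma 1, with independent randomness $\Theta_0,\Theta_1,\Theta_2$. Code 0 has length $n$ and power $P_A$. Codes 1 and 2 have length $n/2$ and power $P_D$.

**Encoding.** Use code 0 to encode $W_A$ against $A$, producing $X_A$. On the $k$th half of the block, use code $k$ to encode $W_D$ against $X_A+S_k$. These two halves form $X_D$. Send $X_A+X_D$.

**Decoding.** By (i), $X_A$ is white and independent of $(S_1,S_2)$. Likewise, $X_D$ is white and independent of $(W,S_1,S_2,Z_1,Z_2,\Theta_0)$. So (ii) applies twice at receiver $k$:

1. Code 0 sees interference $A$ and noise $X_D\pm D+Z_k$, of power $P_D+d+1$.
2. On the $k$th half, code $k$ sees interference $X_A+S_k$ and noise $Z_k$.

The probability $\varepsilon_n$ that some receiver errs therefore tends to zero at every total rate below
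$$\frac12\log\Big(1+\frac{P_A}{P_D+d+1}\Big)+\frac14\log(1+P_D).\tag{4}$$

Now condition on $(\Theta_0,\Theta_1,\Theta_2)$. By Markov's inequality, the resulting deterministic code violates the power constraint with probability at most $(P_A+P_D)/P<1$. Its error probability exceeds $\sqrt{\varepsilon_n}$ with probability at most $\sqrt{\varepsilon_n}$. For large $n$, some realization does neither. Letting $(P_A,P_D)\to(P+1-t,\,t-1)$ turns (4) into (2). ∎

**Corollary 1.** *The capacity is $C=R_*$. In particular, the time-sharing rate $\frac14\log(1+P)$ is optimal as soon as $Q\ge2P+2$.*

#### Some Further Remarks

1. *Origin of the converse.* Adding the two Fano bounds and extracting the entropy of the difference of the outputs is the method of [4]. That paper also chooses the noise correlation, a device that goes back to Sato [9]. For interferences that are antipodal to begin with, the bound in [5, Sec. IV] yields the case $(u,v)=(1,d)$ of (9) below. Rini and Shamai [7] reveal part of the interference to show that capacity decreases with $Q$. They also reveal a common component to pass from positively correlated interferences to independent ones. The step added here is to pass from independent interferences to antipodal ones, by revealing their average.

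2. *Origin of the code.* The two layers and their powers are those of [4]. We precode the second layer against the first, as in broadcast dirty paper coding [10], which makes successive cancellation unnecessary.

### B. More Receivers and Correlated Interferences

Now let $k$ range over $1,\dots,K$, with $K\ge2$. Let the interferences be zero-mean, jointly Gaussian and i.i.d. over time, each of power $Q$. Suppose every pair has the same correlation coefficient $r\in[-1/(K-1),1]$.

**Theorem 3.** *Put $d=(1-r)Q(K-1)/K$, and let $t$ be the point of $[1,P+1]$ nearest to $d/(K-1)$. Then*
$$C=\frac12\log\frac{P+1+d}{t+d}+\frac1{2K}\log t.$$

*Proof.* The converse is in Appendix C. For achievability, put $A=\frac1K\sum_kS_k$. The vectors $S_k-A$ are white of power $d$. They are uncorrelated with $A$, and hence independent of it. The proof of Theorem 2 now applies with $S_k-A$ in place of $\pm D$, and with $K$ sub-blocks in place of two halves. The factor $\frac14$ in (4) becomes $\frac1{2K}$. ∎

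## IV. Concluding Remarks

The transmitter can precode against the average interference for all receivers at once, and the converse loses nothing by revealing it. Doing so replaces the two derivations of [4] by one and closes the gap to the lower bound. Theorem 3 likewise closes the gaps in [6], [7] for equicorrelated interferences.

The argument needs the average to be independent of the deviations from it. For two interferences of unequal power this fails, and we make no claim about that case.

## Appendix A. Proof of Theorem 1

### A. The Bound $C\le R_*$

Take a sequence of rate-$R$ codes with vanishing error probabilities. Fix $u,v>0$ with
$$u\le1,\qquad 1\le u+v\le1+d.\tag{5}$$
Let the following white vectors be independent of each other and of $W$.

| Vector | $A$ | $D'$ | $D''$ | $Z_+$ | $Z_-$ |
|---|---|---|---|---|---|
| Power | $d$ | $u+v-1$ | $1+d-u-v$ | $u$ | $1-u$ |

Run the codes with
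$$S_{1,2}=A\pm(D'+D''),\qquad Z_{1,2}=Z_+\pm Z_-.$$
For each $k$, the tuple $(W,S_1,S_2,Z_k)$ has the law prescribed in Section II. Neither decoder's error probability has changed.

We reveal $G=(A,D'')$ to the receivers. After subtracting $A\pm D''$, they hold
$$T_{1,2}=X+Z_+\pm V,\qquad\text{where } V=D'+Z_-.$$
Here $V$ is white of power $v$, and $W,G,V$ are independent. Moreover, $Z_+$ is independent of $(W,G,V,X)$. Fano's inequality gives
$$nR-o(n)\le I(W;Y_k\mid G)\le h(T_k)-h(T_k\mid W,G).\tag{6}$$

However $X$ depends on $V$, the parallelogram law gives
$$\mathbb E\|T_1\|^2+\mathbb E\|T_2\|^2=2\,\mathbb E\|X+Z_+\|^2+2\,\mathbb E\|V\|^2\le2n(P+u+v).$$
By (1) and the concavity of the logarithm,
$$h(T_1)+h(T_2)\le n\log\big(2\pi e(P+u+v)\big).\tag{7}$$

The map $(T_1,T_2)\mapsto(T_1-T_2,T_1)=(2V,T_1)$ preserves volume. Hence
$$\begin{aligned}
h(T_1\mid W,G)+h(T_2\mid W,G)&\ge h(T_1,T_2\mid W,G)\\
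&=h(2V)+h(T_1\mid W,G,V)\\
&\ge h(2V)+h(Z_+)\\
&=n\log\big(2\pi e\cdot2\sqrt{uv}\big),
\end{aligned}\tag{8}$$
where the second inequality comes from conditioning further on $X$.

Sum (6) over $k$ and apply (7) and (8). This yields
$$C\le\frac12\log\frac{P+u+v}{2\sqrt{uv}}.\tag{9}$$
In the three ranges of (3), take respectively
$$(u,v)=\Big(\frac{1+d}2,\frac{1+d}2\Big),\qquad(1,d),\qquad(1,P+1).$$
Each choice satisfies (5) and makes the right side of (9) equal to $R_*$.

### B. Comparison with $R_+^{\rm I}$ and $R_+^{\rm II}$

For $Q\le2P+2$, the bound $R_+^{\rm II}$ is (3) with the numerator $P+1+Q/2$ increased to $M$. For $Q>2P+2$, it equals $R_*+\frac12\log(M/Q)$. In both cases $R_*\le R_+^{\rm II}$.

For the other bound, put $p=P+1$, so that $1\le t\le p$. From (2),
$$2^{4R_*}=t\,\frac{p(p+Q)+d^2}{t(t+Q)+d^2}\le\frac{p(p+Q)}{t+Q}\le\frac{pM}{\phi}=2^{4R_+^{\rm I}}.$$
The first inequality removes $d^2$ from the numerator and denominator of a fraction that is at least one. The second uses $p+Q\le M$ and $\phi\le1+Q\le t+Q$. ∎

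## Appendix B. Proof of Lemma 1

We use Costa's auxiliary variable [2] and select the codeword by rejection sampling. Encoders whose output has exactly the target law are known; see Li and Anantharam [11].

Consider first a reference law in which $X,S,Z$ are independent and white of powers $P_0,Q_0,N_0$. Put
$$\alpha=\frac{P_0}{P_0+N_0},\qquad U=X+\alpha S,\qquad Y=X+S+Z.$$
Write $nI_S=I(U;S)$ and $nI_Y=I(U;Y)$. The Gaussian vector $U-\alpha Y=(1-\alpha)X-\alpha Z$ is uncorrelated with $Y$ and has power $\alpha N_0$. Thus
$$I_Y-I_S=\frac{h(U\mid S)-h(U\mid Y)}n=\frac12\log\Big(1+\frac{P_0}{N_0}\Big).$$
Choose $\delta>0$ with $R+4\delta\le I_Y-I_S$. Set $\gamma=n(I_S+\delta)$ and $J=\lceil2^{\gamma+n\delta}\rceil$. Using the reference densities, let $\imath(u;s)=\log\frac{p(u\mid s)}{p(u)}$, and define $\imath(u;y)$ likewise.

**Codebook generation.** For each of $\lceil 2^{nR}\rceil$ messages, draw $J$ codewords independently from $p(u)$. The variable $\Theta$ consists of these codewords, an independent white vector $X_0$ of power $P_0$, and the independent coins used below.

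**Encoding.** Given $(w,s)$, put $U_0=X_0+\alpha s$ and $B=\{u:\imath(u;s)\le\gamma\}$. Mark each codeword $u$ of $w$ that lies in $B$ with probability $2^{\imath(u;s)-\gamma}$. If $U_0\in B$ and some codeword is marked, let $U$ be the first marked one. Otherwise let $U=U_0$. Send $U-\alpha s$.

The first marked codeword has law $p(\cdot\mid s)$ conditioned on $B$. This is also the law of $U_0$ given $U_0\in B$, and $U_0$ is independent of the codewords and marks. So $U$ has the same law as $U_0$, which proves (i).

Let $a=\Pr\{U_0\in B\}$. Each codeword of $w$ is marked with probability $a2^{-\gamma}$. The probability that no codeword is selected is therefore
$$1-a+a(1-a2^{-\gamma})^J\le1-a+a\exp(-a2^{n\delta})\le1-a+2^{-n\delta}.$$
Its average over $S$ tends to zero by the law of large numbers.

**Decoding.** Say that $u$ *passes* if $\imath(u;Y)>n(I_Y-\delta)$. Output the message that has a passing codeword, if there is exactly one such message.

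By (i), the pair $(U,Y)$ has the reference law, so $U$ passes with probability tending to one. Given $W$, the codewords of the other messages are independent of $Y$. For each of them $2^{\imath}$ has mean one, so it passes with probability at most $2^{-n(I_Y-\delta)}$. The probability that any of them passes is at most
$$2^{nR}J\,2^{-n(I_Y-\delta)}\le2^{1-n\delta}.$$
This proves (ii). ∎

## Appendix C. Proof of the Converse in Theorem 3

Let $\Pi$ be the orthogonal projection of $\mathbb R^K$ onto the vectors with zero sum. Call a $K$-tuple of signals *balanced of power $q$* if its time samples are i.i.d. $\mathcal N\big(0,\frac{Kq}{K-1}\Pi\big)$. Its members are white of power $q$ and sum to zero. With $A=\frac1K\sum_kS_k$, the tuple $(S_k-A)_k$ is balanced of power $d$ and independent of $A$.

Fix $u,v>0$ satisfying (5). Repeat the construction of Appendix A with this law for $A$, taking $D',D'',Z_-$ to be balanced tuples of the tabulated powers. Thus
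$$S_k=A+D_k'+D_k'',\qquad Z_k=Z_++Z_{-,k},\qquad T_k=X+Z_++V_k,$$
where $V=D'+Z_-$ is balanced of power $v$. Inequality (6) is unchanged. Since $\sum_kV_k=0$, the cross terms again cancel, and
$$\sum_kh(T_k)\le\frac{Kn}2\log\big(2\pi e(P+u+v)\big).$$

Put $b=v/(K-1)$. Express $(T_k)_k$ in an orthonormal basis of $\mathbb R^K$ containing $(1,\dots,1)/\sqrt K$. One coordinate is $\sqrt K(X+Z_+)$. The other $K-1$ are functions of $V$, and they are independent and white of power $Kb$. As in (8),
$$\sum_kh(T_k\mid W,G)\ge\frac{(K-1)n}2\log(2\pi eKb)+\frac n2\log(2\pi eKu).$$
Summing (6) over $k$ gives
$$C\le\frac12\log\frac{P+u+(K-1)b}{K\,u^{1/K}\,b^{1-1/K}}.$$
If $d\le K-1$, take $u=b=(1+d)/K$. Otherwise take $u=1$ and $b=t$. Both choices satisfy (5) and give the expression in Theorem 3. ∎

## References

[1] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, no. 1, 1980.

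[2] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, vol. 29, no. 3, 1983.

[3] Y. Steinberg and S. Shamai, "Achievable rates for the broadcast channel with states known at the transmitter," *Proc. IEEE ISIT*, 2005.

[4] A. Khisti, U. Erez, A. Lapidoth and G. W. Wornell, "Carbon copying onto dirty paper," *IEEE Trans. Inf. Theory*, vol. 53, no. 5, 2007. arXiv:cs/0511095.

[5] P. Piantanida and S. Shamai, "On the capacity of compound state-dependent channels with states known at the transmitter," *Proc. IEEE ISIT*, 2010. arXiv:1004.4917.

[6] S. Rini and S. Shamai, "On the capacity of the carbon copy onto dirty paper channel," arXiv:1707.02398, 2017.

[7] S. Rini and S. Shamai, "The carbon copy onto dirty paper channel with statistically equivalent states," arXiv:1602.02206, 2016.

[8] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

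[9] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[10] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, vol. 49, no. 7, 2003.

[11] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.
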